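\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:} }{\qed\par\medskip}

\title[An $M/M/c$ queue with an arbitrary service rate function]{An $M/M/c$ queue whose service rate is an arbitrary function of the queueing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A customer who has waited long often needs a different amount of service. We study the $M/M/c$ queue in which a customer with queueing time $w$ is served at rate $\mu(w)$. D'Auria, Adan, Bekker and Kulkarni solved this model when $\mu$ has one threshold. We determine the limiting distribution for every measurable $\mu$ that is bounded away from zero and infinity. For any finite number of thresholds the solution is a finite formula, with no exceptional parameter values. If $\mu$ is monotone, or more generally convergent with square-integrable increments, we prove that the queue is stable if and only if $\exp(\lambda x-c\int_0^x\mu)$ is integrable. We also find the tail of the queueing time, which has three regimes. The integral criterion does not extend to all $\mu$. It is not sufficient for any $c$, and it is necessary only for $c=1$: with two or more servers the queue can be stable although $c\mu$ is on average smaller than $\lambda$.
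\end{abstract}
\maketitle

\section{Introduction}
In many service systems a delay changes the work that has to be done. Intensive care patients who are admitted late, for example, tend to stay longer \cite{chan}. A natural model is the $M/M/c$ queue in which the service rate of a customer is a function $\mu$ of her own queueing time. The difficulty is that she keeps this rate until she leaves, so that the servers carry a record of past congestion.

The strongest exact multi-server result that we know of is due to D'Auria, Adan, Bekker and Kulkarni \cite{dabk}. They take $\mu=\mu_1$ on $[0,k]$ and $\mu=\mu_2$ on $(k,\infty)$, and obtain the limiting distribution as a mixture of exponentials when $\lambda<c\mu_2$ and $\lambda\notin\{c\mu_1,c|\mu_1-\mu_2|\}$. The excluded values are discussed there in a remark. Before that, Posner \cite{posner} had treated step functions for one server, and a threshold at zero was studied in \cite{bp2} for two servers and in \cite{selen} for $c$ servers. For more general dependence, \cite{chan} gives bounds and approximations.

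Our purpose is to remove the restrictions on $\mu$ and $\lambda$. Theorem~\ref{th:general} gives the limiting distribution for an arbitrary rate function, and Theorem~\ref{th:steps} turns it into a finite formula for any number of thresholds. Since the general solution is a limit of series, one would also like to read off stability and tail behavior directly from $\mu$. The natural candidate for the shape of the density is $e^{-\Gamma}$, where
\begin{equation}\label{eq:Gamma}
\Gamma(x)=\int_0^x(c\mu(y)-\lambda)\,dy .
\end{equation}
It is exact in the simpler model where all servers adapt continuously to the delay of the first customer in line, which is a two-state feedback fluid queue \cite{sfm}; see also \cite{bknn}. For convergent $\mu$, Theorem~\ref{th:tail} shows that, unless the slowest customers determine the tail, the density is asymptotically proportional to $e^{-\Gamma}$ exactly when $\mu$ has square-integrable increments, and it gives the correction when this fails. Theorem~\ref{th:stab} deduces a necessary and sufficient stability condition that covers all monotone $\mu$. Theorem~\ref{th:ratchet} shows that for non-convergent $\mu$ the multi-server queue can be stable in a way that the single-server queue cannot.

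Several of our tools are known. The state description is that of \cite{ahk,dabk}, and level crossing equations with a server configuration go back to Brill and Posner \cite{bp1}. Replacing jumps by linear pieces, and working with first-return probabilities, is standard for fluid queues \cite{ln}. For step functions this leads to a fluid queue with finitely many regimes, to which the numerical methods of \cite{dsl,ka} apply; what Theorem~\ref{th:steps} adds is that the return probabilities and all exponents are explicit. Integral tests and tail asymptotics for one-dimensional Markov chains whose jumps converge at infinity are developed in \cite{dkw}, and critical chains with a finite background state are classified in \cite{gw}. Here the background state is continuous, and $\mu$ may converge arbitrarily slowly and irregularly. The main new tool is a second-order estimate of the density, Lemma~\ref{lm:key}, obtained from the first two moments of the rates in service.

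Section~\ref{sec:model} describes the model, Section~\ref{sec:balance} gives the balance equations, and Section~\ref{sec:sol} solves them. Tails and stability are the subject of Section~\ref{sec:tail}, and Section~\ref{sec:cases} works out two special cases. The proofs are collected in Appendix~\ref{app}.

\section{Model and state description}\label{sec:model}
Customers arrive in a Poisson stream of rate $\lambda$ and are served in order of arrival by $c$ servers. A customer with queueing time $w$ has an exponential service time with rate $\mu(w)$. Throughout, $\mu$ is a Borel function on $[0,\infty)$ with
\[0<a\le\mu(w)\le b<\infty .\]
Positive queueing times have a density, so changing $\mu$ on a null subset of $(0,\infty)$ has no effect. We therefore take $a=\min\{\mu(0),\operatorname{ess\,inf}\mu\}$.

Let $E_n$ be the set of multisets of $n$ rates from $[a,b]$. We call them \emph{configurations}, and write $|s|=s_1+\dots+s_n$ for $s\in E_n$. Let $W(t)$ be the virtual queueing time. Let $S(t)$ consist of the rates of the customers who are present at time $t$ and still in service just after time $t+W(t)$. As in \cite{dabk}, $(W,S)$ is a Markov process. If $W>0$, then $S\in E_{c-1}$ and $W$ decreases at unit speed. If $W=0$, then $S\in E_0\cup\dots\cup E_{c-1}$ and each customer leaves at her own rate. An arrival adds the rate $\mu(W)$ to $S$. If the result is a configuration $s\in E_c$, then $W$ jumps up by an $\exp(|s|)$ amount and, independently, customer $i$ is removed with probability $s_i/|s|$.

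We replace each jump by an \emph{ascent} at unit speed, which takes no real time. Above level zero the process then alternates between two modes. During an ascent the configuration is $s\in E_c$, and customer $i$ leaves at rate $s_i$, which starts a \emph{descent}. During a descent the configuration is in $E_{c-1}$, and an arrival at level $x$ adds the rate $\mu(x)$ and starts an ascent.

A \emph{cycle} begins in the empty state $(0,\emptyset)$ and ends at the next entrance to it. The queue is \emph{stable} if the mean cycle length $T$, in real time, is finite. As the empty state can be reached from every state, this is equivalent to the existence of a stationary distribution.

\section{Limiting distribution: balance equations}\label{sec:balance}
Define kernels on configurations by
\[Nh(s)=|s|h(s),\qquad Dh(s)=\sum_i s_i\,h(s\setminus\{s_i\}),\qquad A_xh(r)=h(r\cup\{\mu(x)\}).\]
Measures multiply kernels from the left, like row vectors, and $\bone$ is the constant function. Differential equations for measures and kernels are meant in integrated form.

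Let $\pi(ds)$ be the mean time that a cycle spends at level zero with configuration in $ds$. Let $g(x,ds)$ and $f(x,dr)$ be the mean numbers of upcrossings and downcrossings of level $x$ in a cycle with configuration in $ds$ and $dr$; at $x=0$ these are the exits from and returns to level zero. Put
\[p(x)=g(x)\bone>0 .\]
Finally, let $\Psi(x)(s,dr)$ be the probability that the process, started in an ascent at level $x$ with configuration $s$, returns to $x$ and first does so with configuration in $dr$.

Observed only at level zero, the process has jump rates $D+\lambda A_0$ on $E_n$ for $n<c-1$, and $D+\lambda A_0\Psi(0)$ on $E_{c-1}$. Let $B$ be this rate kernel with the jumps into $\emptyset$ deleted, and let $\delta_0=(a/(\lambda+a))^{c-1}$.

\begin{theorem}\label{th:balance}
Whether or not the queue is stable, $\pi\bone\le c/(\lambda\delta_0)$ and $p(x)\le e^{\lambda x}/\delta_0$. Moreover,
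\begin{gather}
g'(x)=-g(x)N+\lambda f(x)A_x,\qquad f'(x)=\lambda f(x)-g(x)D,\label{eq:bal}\\
f(x)=g(x)\Psi(x),\qquad g(0)=\lambda\,\pi|_{E_{c-1}}A_0,\qquad \pi=\delta_\emptyset(\lambda I+N-B)^{-1},\label{eq:bc}
\end{gather}
where $\delta_\emptyset$ is the unit mass at $\emptyset$ and the inverse exists. If cycles are finite, then $f(x)\bone=p(x)$.
\end{theorem}

\begin{proof}
We classify crossings by the last change of direction; see the Appendix.
\end{proof}

\section{Solution of the balance equations}\label{sec:sol}
It remains to find $\Psi$. We express it through the block kernel
\[M(x)=\begin{pmatrix}N&-D\\ \lambda A_x&-\lambda I\end{pmatrix},\]
whose blocks are indexed by $E_c$ and $E_{c-1}$. Note that \eqref{eq:bal} reads $(g,-f)'=-(g,-f)M$.

\subsection{Arbitrary rate functions}
For $0\le x\le L$ define
\begin{equation}\label{eq:YZ}
\begin{pmatrix}Y_L(x)\\ Z_L(x)\end{pmatrix}=\sum_{n\ge0}(-1)^n\int_{x<y_1<\dots<y_n<L}M(y_1)\cdots M(y_n)\,dy\begin{pmatrix}0\\ I\end{pmatrix}.
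\end{equation}
The kernels $M(y)$ are uniformly bounded, so the series is dominated by an exponential series.

\begin{theorem}\label{th:general}
The kernel $Z_L(x)$ is invertible, and $Y_L(x)Z_L(x)^{-1}$ increases to $\Psi(x)$ as $L\to\infty$. With $R(y)=\lambda\Psi(y)A_y-N$, and with $\pi$ and $g(0)$ given by \eqref{eq:bc},
\begin{equation}\label{eq:g}
g(x)=g(0)\sum_{n\ge0}\int_{0<y_1<\dots<y_n<x}R(y_1)\cdots R(y_n)\,dy .
\end{equation}
The mean cycle length is $T=\pi\bone+\int_0^\infty p(x)\,dx$. If it is finite, then $(W(t),S(t))$, started empty, converges in total variation to the distribution
\[P(W=0,\,S\in ds)=\pi(ds)/T,\qquad P(W\in dx,\,S\in dr)=(g(x)\Psi(x))(dr)\,dx/T .\]
In particular, $W$ has density $p/T$ on $(0,\infty)$.
\end{theorem}

\begin{proof}
The inverse of $Z_L(x)$ turns out to be a first-passage kernel; see the Appendix.
\end{proof}

\subsection{Computing the solution for finitely many thresholds}
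Call $\mu$ a \emph{step function} if $\mu=\mu_j$ on $(k_{j-1},k_j]$ for $1\le j\le n$, where $0=k_0<\dots<k_n=\infty$. The value $\mu(0)$ is arbitrary. Only finitely many configurations occur, so all kernels are matrices. Write $m=\mu_n$, and $M_j$ for the value of $M$ on the $j$th interval.

Let $\lambda<cm$ and fix $s\in E_c$. For each proper subset $I$ of $\{1,\dots,c\}$, let $\xi_I$ be the unique nonnegative root of
\begin{equation}\label{eq:xi}
(c-\#I)\,\xi-\frac{\lambda\xi}{m+\xi}=\sum_{i\in I}s_i ,
\end{equation}
which is a quadratic equation. Define numbers $\psi_J$, indexed by the proper subsets, by
\begin{equation}\label{eq:psi}
\sum_{J\supseteq I}\psi_J\Big(\frac{m}{m+\xi_I}\Big)^{c-1-\#J}\prod_{i\in J\setminus I}\frac{s_i}{s_i+\xi_I}=\prod_{i\notin I}\frac{s_i}{s_i+\xi_I}.
\end{equation}
This system is triangular with positive diagonal, and is solved recursively from $\#I=c-1$ downwards. Let $\Psi_*$ be the matrix whose row $s$ gives, for each $J$, mass $\psi_J$ to the configuration made of $(s_i)_{i\in J}$ and $c-1-\#J$ copies of $m$.

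\begin{theorem}\label{th:steps}
Let $\mu$ be a step function. The queue is stable if and only if $\lambda<cm$. In that case $\Psi(x)=\Psi_*$ for $x\ge k_{n-1}$, and $\Psi(0)=YZ^{-1}$, where
\[\begin{pmatrix}Y\\ Z\end{pmatrix}=e^{-M_1(k_1-k_0)}\cdots e^{-M_{n-1}(k_{n-1}-k_{n-2})}\begin{pmatrix}\Psi_*\\ I\end{pmatrix}\]
and $Z$ is always invertible. Then \eqref{eq:bc} gives $\pi$, $g(0)$ and $f(0)$, and
\begin{equation}\label{eq:piece}
(g(x),-f(x))=(g(k_{j-1}),-f(k_{j-1}))\,e^{-M_j(x-k_{j-1})},\qquad k_{j-1}\le x\le k_j .
\end{equation}
The eigenvalues of $-M_j$ are real. Each multiset of $i\le c-1$ values of $\mu$ other than $\mu_j$, with sum $\alpha$, contributes the two roots of
\begin{equation}\label{eq:theta}
\theta^2-\theta\big(\lambda-\alpha-(c-i)\mu_j\big)-\lambda\alpha=0,
\end{equation}
and each such multiset of size $c$ contributes $\theta=-\alpha$. On the $j$th interval the density is thus a combination of the functions $e^{\theta x}$, with polynomial coefficients where eigenvalues coincide.
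\end{theorem}

\begin{proof}
Equation~\eqref{eq:psi} comes from a family of bounded martingales; see the Appendix.
\end{proof}

\section{Tail behavior and stability}\label{sec:tail}
We measure the oscillation of $\mu$ by
\[V(x)=\int_0^x\!\!\int_0^xe^{-|y-z|}(\mu(y)-\mu(z))^2\,dy\,dz ,\]
and say that $\mu$ has \emph{square-integrable increments} if $V(\infty)<\infty$. This holds if $\mu$ has bounded variation, because $\int|\mu(y+t)-\mu(y)|\,dy$ is at most $t$ times the total variation. It also holds if $\mu$ differs from such a function by an element of $L^2$.

Given a reference rate $m$, put $\gamma=cm-\lambda$ and
\begin{equation}\label{eq:Q}
\begin{gathered}
Q(x)=\frac1{2\pi}\int_{\bR}\chi(\omega)\Big|\int_0^x(\mu(y)-m)e^{-i\omega y}dy\Big|^2d\omega,\\
\chi(\omega)=\frac{c^2}{\lambda}\,\frac{\omega^2\big(\omega^2+m(\lambda+c\gamma)\big)}{(\omega^2+\lambda m)^2+\gamma^2\omega^2}.
\end{gathered}
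\end{equation}
By Plancherel's theorem, replacing $\chi(\omega)$ by $4\omega^2/(1+\omega^2)$ in \eqref{eq:Q} gives $V(x)+O(1)$. Hence, if $\gamma\ge0$, then $Q\ge0$ and $(1+Q)/(1+V)$ is bounded above and away from zero.

Call a configuration \emph{$\eta$-regular} if all its rates lie in $[m-\eta,m+\eta]$. The next lemma says that $\log p$ is close to $-\Gamma+Q$ when most configurations are regular.

\begin{lemma}\label{lm:key}
Let $m\in[a,b]$, and let $g,f$ be nonnegative solutions of \eqref{eq:bal} on $[0,L]$ with $g\bone=f\bone=p>0$. Let $\iota(x)$ be the mass that $(g(x)+f(x))/p(x)$ gives to configurations that are not $\eta$-regular. There are $\eta_0>0$ and $C$, depending only on $a,b,c$ and locally uniformly on $\lambda$, such that for $0<\eta\le\eta_0$,
\[\Big|\log\frac{p(L)}{p(0)}+\Gamma(L)-Q(L)\Big|\le C\eta V(L)+\frac C\eta\Big(1+\int_0^L\iota(x)\,dx\Big).\]
\end{lemma}

\begin{proof}
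The equations for the first two moments of the rates close up to cubic terms; see the Appendix.
\end{proof}

When $\mu$ converges we take $m$ to be its limit. A long queueing time then arises either from a build-up of ordinary customers, which has exponential cost $\gamma$, or from $c$ slow customers who block all the servers, which has cost $ca$.

\begin{theorem}\label{th:tail}
Suppose that $\mu(x)\to m$ and that the queue is stable. Then $\gamma\ge0$ and $x^{-1}\log p(x)\to-\min\{\gamma,ca\}$. More precisely:
\begin{enumerate}
\item[(i)] Let $\gamma<ca$. If $V(\infty)<\infty$, then $p(x)\sim Ce^{-\Gamma(x)}$ for some $C>0$. If $V(\infty)=\infty$, then $\log p(x)+\Gamma(x)\sim Q(x)\to\infty$.
\item[(ii)] Let $\gamma>ca$. Then $e^{cax}p(x)$ has a finite limit. It is positive if and only if $\mu(0)=a$ or $\{\mu=a\}$ has positive measure.
\item[(iii)] Let $\gamma=ca$ and let $\mu$ be a step function. Then $p(x)\sim Cx^ce^{-\gamma x}$ for some $C>0$.
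\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) rests on Lemma~\ref{lm:key}, part (ii) on an exponential supermartingale, and part (iii) on Theorem~\ref{th:steps}; see the Appendix.
\end{proof}

\begin{theorem}\label{th:stab}
\begin{enumerate}
\item[(i)] The queue is stable if $c\liminf_{x\to\infty}\mu(x)>\lambda$, and unstable if $c\limsup_{x\to\infty}\mu(x)<\lambda$.
\item[(ii)] Let $\mu(x)\to\lambda/c$. The queue is stable if $\int_0^\infty e^{-\Gamma+tQ}<\infty$ for some $t>1$, and unstable if this integral is infinite for some $t<1$.
\item[(iii)] If $\mu$ converges and has square-integrable increments, in particular if $\mu$ is monotone, then the queue is stable if and only if
\begin{equation}\label{eq:crit}
\int_0^\infty\exp\Big(\lambda x-c\int_0^x\mu(y)\,dy\Big)dx<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lm:key} at slightly smaller arrival rates; see the Appendix.
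\end{proof}

It is natural to ask whether \eqref{eq:crit} characterizes stability for every $\mu$. Subsection~\ref{subs:crit} shows that it is not sufficient, for any $c$. It is necessary for every convergent $\mu$, by (i) and by (ii) with $t=0$. Without convergence, necessity depends on the number of servers.

\begin{theorem}\label{th:ratchet}
For $c=1$, every stable queue satisfies \eqref{eq:crit}. For every $c\ge2$ and $\lambda>0$ there is a periodic, piecewise constant $\mu$, with mean value smaller than $\lambda/c$, for which the queue is stable.
\end{theorem}

\begin{proof}
For $c\ge2$ the function $\chi$ takes negative values in strong overload, so oscillations of $\mu$ can slow down the growth of $p$. The construction is in the Appendix.
\end{proof}

\begin{remark}
Two borderline cases are not made explicit by these results. If $\gamma=ca$ and $\mu$ is not a step function, Theorem~\ref{th:tail} gives only the exponential rate. If the integral in Theorem~\ref{th:stab}(ii) is finite for all $t<1$ and infinite for all $t>1$, we have only the exact criterion $\int p<\infty$ of Theorem~\ref{th:general}. The same applies to non-convergent $\mu$ outside Theorem~\ref{th:stab}(i).
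\end{remark}

\section{Special cases}\label{sec:cases}
\subsection{One threshold}
For the model of \cite{dabk}, the roots of \eqref{eq:theta} are the exponents $\theta_i$ and $\beta_i$ found there, and Theorem~\ref{th:steps} holds at the excluded values of $\lambda$ as well. By Theorem~\ref{th:tail}, the density is asymptotically a positive multiple of
\[e^{-(c\mu_2-\lambda)x},\qquad x^ce^{-c\mu_1x},\qquad e^{-c\mu_1x},\]
according as $\lambda$ is larger than, equal to, or smaller than $c(\mu_2-\mu_1)$.

\subsection{Critical load}\label{subs:crit}
Suppose that, for large $x$,
\[\mu(x)=\frac\lambda c+\frac\alpha x+\frac{\beta\sin x}{\sqrt x}.\]
Then $\Gamma(x)-c\alpha\log x$ converges, so \eqref{eq:crit} means $c\alpha>1$. For $\beta=0$ this is the stability condition, and the density is asymptotically proportional to $x^{-c\alpha}$. A gradual slowdown thus produces a power tail from exponential service times.

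For $\gamma=0$, Plancherel's theorem turns \eqref{eq:Q} into
\[Q(x)=\frac{c^{3/2}}4\int_0^x\!\!\int_0^xe^{-\lambda|y-z|/\sqrt c}\,(\mu(y)-\mu(z))^2\,dy\,dz+O(1).\]
The mean of $(\sin(y+t)-\sin y)^2$ over $y$ is $1-\cos t$, so $Q(x)=(\beta_*+o(1))\log x$ with
\[\beta_*=\frac{c^3\beta^2}{2\lambda(c+\lambda^2)} .\]
The queue is therefore stable if $c\alpha>1+\beta_*$ and unstable if $c\alpha<1+\beta_*$. For $\beta\ne0$, condition \eqref{eq:crit} is not sufficient. For this $\mu$, the integral $V(\infty)$ becomes finite if the square is replaced by any higher power. So the exponent two in Theorem~\ref{th:stab}(iii) cannot be increased.

\appendix
\section{Proofs}\label{app}
The letter $C$ denotes positive constants that may change from line to line.

\begin{proofof}{Theorem~\ref{th:balance}}
From a nonempty state at level zero, all customers leave before the next arrival with probability at least $\delta_0$. Hence the substochastic kernel $P=(\lambda I+N)^{-1}B$ satisfies $P^c\bone\le1-\delta_0$. Summing over the successive sojourns at level zero gives $\pi=\delta_\emptyset\sum_nP^n(\lambda I+N)^{-1}$. This proves the formula and the bound for $\pi$. After a downcrossing of $x$, the cycle ends without a further arrival with probability at least $\delta_0e^{-\lambda x}$. This proves the bound for $p$.

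Ascents from zero are caused by arrivals that find a configuration in $E_{c-1}$, which gives $g(0)$. Each downcrossing of $x$ ends the excursion that began at the preceding upcrossing. So $f=g\Psi$ by the strong Markov property, and $f\bone=g\bone$ if cycles are finite.

The level moves at unit speed, so $g(y)dy$ and $f(y)dy$ are the occupation measures of the two modes. Ascents therefore start with intensity $\lambda f(y)A_y\,dy$, and descents with intensity $g(y)D\,dy$. It follows that, for $x\le L$,
\begin{align*}
g(x)&=g(0)e^{-Nx}+\lambda\int_0^xf(y)A_ye^{-N(x-y)}dy,\\
f(x)&=e^{-\lambda(L-x)}f(L)+\int_x^Le^{-\lambda(y-x)}g(y)D\,dy .
\end{align*}
These equations are equivalent to \eqref{eq:bal}.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:general}}
Fix $L$. We treat two processes at once: the original one, and the one that is killed when an ascent reaches $L$. Let $\Phi(x)$ be the return kernel, so that $\Phi=\Psi$ in the first case and $\Phi(L)=0$ in the second. For $x\le y\le L$, let $\Theta(y,x)$ be the kernel of the configuration at the first passage to $x$, starting in a descent at $y$. Conditioning on the first change of direction gives
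\begin{align}
\Theta(y,x)&=e^{-\lambda(y-x)}I+\int_x^y\lambda e^{-\lambda(y-u)}A_u\Phi(u)\Theta(u,x)\,du,\label{eq:Th}\\
\Phi(x)&=e^{-N(L-x)}\Phi(L)\Theta(L,x)+\int_x^Le^{-N(y-x)}D\,\Theta(y,x)\,dy.\label{eq:Ph}
\end{align}
A linear differential equation whose coefficient is a bounded measurable kernel has a unique bounded solution, given by Picard iteration. Its fundamental solution is invertible, and the inverse solves the adjoint equation. Let $Z$ solve $Z'=\lambda(A_x\Phi-I)Z$ with $Z(L)=I$. By \eqref{eq:Th}, $\Theta(\cdot,x)$ solves the same equation with $\Theta(x,x)=I$. Hence $\Theta(y,x)=Z(y)Z(x)^{-1}$. Put $Y=\Phi Z$ and multiply \eqref{eq:Ph} on the right by $Z(x)$. This gives $Y'=NY-DZ$, so that
\begin{equation}\label{eq:lin}
\begin{pmatrix}Y\\ Z\end{pmatrix}'=M\begin{pmatrix}Y\\ Z\end{pmatrix},\qquad Y(L)=\Phi(L),\qquad Z(L)=I,\qquad \Phi=YZ^{-1}.
\end{equation}
For the killed process the solution is \eqref{eq:YZ}. An excursion that returns has a finite maximum, so the killed return kernels increase to $\Psi(x)$.

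By Theorem~\ref{th:balance} we have $g'=gR$, which gives \eqref{eq:g}. Real time passes only at level zero and during descents, so $T=\pi\bone+\int f\bone$. If this is finite, then $f\bone=p$. If it is infinite, then so is $\int p\ge\int f\bone$. Finally, the cycle length has a density, since a cycle begins with an exponential idle time. A regenerative process with such cycles of finite mean converges in total variation to its normalized occupation measure over one cycle \cite[Chapter~VI]{asm}.
\end{proofof}

We need two bounds on crossings. The first is a version of Kingman's martingale bound \cite{kingman}, with a separate weight for each server.

\begin{lemma}\label{lm:upper}
Let $\mu\ge\nu>0$ on $(K,\infty)$. Choose weights $\kappa_1,\dots,\kappa_c\ge0$ with sum $\theta>0$, and call server $i$ \emph{open} if $\kappa_i<\theta\nu/(\lambda+\theta)$. Start an ascent at level $y\ge K$, with a rate $s_i>\kappa_i$ at each server $i$. Stop when the level descends to $K$, or when a server that is not open completes a service. Then, for $n\ge0$, the probability that ascent number $n$ takes place and crosses level $x$ is at most
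\[\rho^n\,e^{-\theta(x-y)}\prod_i\frac{s_i}{s_i-\kappa_i},\qquad\text{where}\quad\rho=\max_{i\ \mathrm{open}}\frac{\lambda}{\lambda+\theta}\,\frac{\nu}{\nu-\kappa_i}<1 \]
and $\rho=0$ if no server is open.
\end{lemma}

\begin{proof}
If ascent $n$ starts at level $X_n$ with rates $s$, put $U_n=e^{\theta X_n}\prod_is_i/(s_i-\kappa_i)$. If it does not take place, put $U_n=0$. At the end of the ascent, the same expression formed with the remaining customers has conditional mean
\[U_n\sum_i\frac{s_i}{|s|-\theta}\cdot\frac{s_i-\kappa_i}{s_i}=U_n .\]
The descent multiplies the mean by at most $\lambda/(\lambda+\theta)$. A new customer at an open server $i$ has rate at least $\nu>\kappa_i$, and contributes a factor of at most $\nu/(\nu-\kappa_i)$. Hence $EU_n\le\rho^nU_0$. Since $|s|>\theta$, ascent $n$ crosses $x$ with conditional probability at most $e^{-\theta(x-X_n)}\le e^{-\theta x}U_n$.
\end{proof}

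Taking $\kappa_i=\theta/c$, and summing over $n$ and over the upcrossings of $K$, we get
\begin{equation}\label{eq:upper}
p(x)\le Cp(K)e^{-\theta(x-K)}\quad\text{for }x\ge K,\qquad\text{if }0<\theta<\min\{c\nu-\lambda,ca\}.
\end{equation}
In this case $EU_n\to0$ also shows that every excursion above $K$ ends.

\begin{lemma}\label{lm:lower}
Let the queue be stable, and let $\mu$ take values in $[\nu_-,\nu_+]$ on $(K,\infty)$. Let $h$ be the indicator that all rates of a configuration lie in this interval. Then $f(x)h\ge g(x)h$ for $x>K$, and
\[p(x)\ge C^{-1}p(K)e^{(\lambda-c\nu_+)(x-K-1)},\qquad x\ge K+1 ,\]
where $C$ depends only on $a,b,c$ and locally uniformly on $\lambda$.
\end{lemma}

\begin{proof}
Above $K$ only rates in $[\nu_-,\nu_+]$ are added, and all excursions end. This gives $fh\ge gh$. Then \eqref{eq:bal} gives $(gh)'\ge(\lambda-c\nu_+)gh$ on $(K,\infty)$.

After an upcrossing of $K$, the following event has probability at least $C^{-1}$. The ascent ends between $K+\frac13$ and $K+\frac12$. The $c$ original customers are replaced one at a time, and the $c$ descents and $c-1$ further ascents involved are each shorter than $1/(3c)$. The next ascent crosses $K+1$. Hence $g(K+1)h\ge C^{-1}p(K)$, and the bound follows from $p\ge gh$.
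\end{proof}

\begin{proofof}{Theorem~\ref{th:steps}}
If $\lambda<cm$, the queue is stable by \eqref{eq:upper}. The converse is a case of Theorem~\ref{th:stab}(iii), whose proof does not use the present theorem.

Start an ascent at $x\ge k_{n-1}$ with rates $s$. Let $\psi_J$ be the probability that $J$ is the set of original customers who are present at the return to $x$. We must verify \eqref{eq:psi}. Fix $I$, and write $\xi=\xi_I$ and $\theta=-\lambda\xi/(m+\xi)\le0$. With $X$ the current level, consider the process
\[e^{\theta(X-x)}\;\bone\{\text{all customers in $I$ are present}\}\;\prod\frac{\sigma}{\sigma+\xi},\]
where $\sigma$ runs over the rates of the other customers present. During an ascent, its drift divided by its value is $\theta-\sum_{i\in I}s_i+(c-\#I)\xi$. During a descent it is $-\theta-\lambda\xi/(m+\xi)$. Both vanish, so up to the return time the process is a martingale with values in $[0,1]$. Optional stopping gives \eqref{eq:psi}.

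The formula for $\Psi(0)$ is \eqref{eq:lin} for the original process with $L=k_{n-1}$, and \eqref{eq:piece} follows from \eqref{eq:bal}. To find the eigenvalues, group the elements of $E_c\cup E_{c-1}$ by their multiset of rates other than $\mu_j$. The kernel $A_x$ preserves this multiset, and $D$ preserves or shrinks it. So $M_j$ is block triangular. A multiset of size $c$ gives the diagonal block $(\alpha)$. A multiset of size $i<c$ gives the block
\[\begin{pmatrix}\alpha+(c-i)\mu_j&-(c-i)\mu_j\\ \lambda&-\lambda\end{pmatrix},\]
whose negative has characteristic equation \eqref{eq:theta}.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:key}}
\emph{Step 1: moment equations.} Let $G=g/p$ and $F=f/p$, which are probability measures. Let $\tau(x)=c^{-1}\int|s|\,G(x,ds)$ be the mean rate, and put $\eps=\mu-\tau$. By \eqref{eq:bal}, $p'/p=\lambda-c\tau$, that is,
\begin{equation}\label{eq:logp}
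(\log p+\Gamma)'=c\eps .
\end{equation}
For a configuration of either size put $\ell=\sum_i(s_i-\tau)$ and $q=\sum_i(s_i-\tau)^2$. Then $G\ell=0$. Define
\[z=F\ell,\quad v=G\ell^2,\quad w=Gq,\quad \tilde v=F\ell^2,\quad\tilde w=Fq,\quad\beta=\tau'z,\quad\mathcal E=w+\tilde w+\eps^2 .\]
The function $\tau$ is Lipschitz. If $h$ is a polynomial in the rates and in $\tau(x)$, then \eqref{eq:bal} gives, almost everywhere,
\begin{equation}\label{eq:GF}
\begin{aligned}
(Gh)'&=-G(\ell h)+\lambda(FA_xh-Gh)+G\,\partial_xh,\\
(Fh)'&=c\tau Fh-GDh+F\,\partial_xh .
\end{aligned}
\end{equation}
We have $A_x\ell=\ell+\eps$, and $D\ell=(c-1)\tau\ell+\ell^2-q$ on $E_c$. So the choice $h=\ell$ gives the exact equations
\begin{equation}\label{eq:first}
c\tau'=\lambda(\eps+z)-v,\qquad z'+(c-1)\tau'=c\tau z-v+w .
\end{equation}
In particular $z^2$, $v$, $\tilde v$, $\tau'^2$ and $|\beta|$ are at most $C\mathcal E$, and $\mathcal E\le C$.

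Call a function \emph{small} if its absolute value is at most $C(\eta\mathcal E+\iota)$. Since $|\tau-m|+|z|\le C(\eta+\iota)$, the functions $(\tau-m)\mathcal E$ and $z\mathcal E$ are small. So is the $G$-mean of $\sum_i|s_i-\tau|^3$, because $|s_i-\tau|\le C(\eta+\iota)$ on regular configurations. Next, $A_xq=q+\eps^2$ and $A_x\ell^2=(\ell+\eps)^2$. Up to terms that are cubic in the $s_i-\tau$, we have
\[Dq=(c-1)\tau q,\qquad D\ell^2=\tau\big((c-2)\ell^2+q\big).\]
Hence \eqref{eq:GF} gives, up to small terms,
\begin{equation}\label{eq:second}
\begin{aligned}
w'&=\lambda(\tilde w+\eps^2-w),&\tilde w'&=cm\tilde w-(c-1)mw-2\beta,\\
v'&=\lambda(\tilde v+2\eps z+\eps^2-v),\qquad&\tilde v'&=cm\tilde v-m\big((c-2)v+w\big)-2(c-1)\beta .
\end{aligned}
\end{equation}

\emph{Step 2: elimination.} Write $h_1\simeq h_2$ if $h_1-h_2$ is a small function plus the derivative of $H(\tau,z,v,w,\tilde v,\tilde w)$, where $H$ is a fixed smooth function. All its arguments stay in a compact set. The left-hand sides in \eqref{eq:second} are $\simeq0$, and solving the four relations gives
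\begin{equation}\label{eq:vw}
\tilde w\simeq w-\eps^2,\qquad w\simeq c\eps^2+2\beta/m,\qquad v\simeq c\eps(\eps+z)+c\beta/m .
\end{equation}
Multiplying the two equations \eqref{eq:first} by $z$ gives
\begin{equation}\label{eq:beta}
c\beta\simeq\lambda z(\eps+z),\qquad(c-1)\beta\simeq cmz^2 .
\end{equation}
Now divide the second equation of \eqref{eq:first} by $\tau$, and use $z'/\tau=(z/\tau)'+\beta/\tau^2$ and $\tau'/\tau=(\log\tau)'$. With \eqref{eq:vw} and \eqref{eq:beta} we obtain
\[cz\simeq\frac\beta{m^2}+\frac{v-w}m\simeq\frac{(c-1)\beta}{m^2}+\frac{c\eps z}m\simeq\frac cm\,z(\eps+z)\simeq\frac{c^2\beta}{\lambda m}.\]
The first equation of \eqref{eq:first} then gives
\begin{equation}\label{eq:main}
c\eps\simeq\frac c\lambda\,v-cz\simeq\frac{c^2}\lambda\,\eps(\eps+z).
\end{equation}
Put $\mathcal I=\int_0^L\mathcal E$ and $\mathcal J=1+\int_0^L\iota$. Integrating \eqref{eq:vw} and the first relation in \eqref{eq:beta}, we also get
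\begin{equation}\label{eq:I}
\mathcal I\le C\int_0^L(\eps^2+z^2)+C\eta\mathcal I+C\mathcal J .
\end{equation}

\emph{Step 3: Fourier transform.} Let $\varphi=\mu-m$ on $[0,L]$ and $\varphi=0$ elsewhere. Extend $u=\tau-m$ and $z$ continuously to $\bR$, linearly on $[-1,0]$ and $[L,L+1]$ and by zero beyond. Put $\eps=\varphi-u$ everywhere. Define $r=(r_1,r_2)$ by
\[cu'=\lambda(\varphi-u+z)+r_1,\qquad z'+(c-1)u'=cmz+r_2 .\]
On $[0,L]$ we have $r_1=-v$ and $r_2=cuz-v+w$ by \eqref{eq:first}, and $u^2+v+w\le C(\eta^2+\iota)$. Hence the $L^2(\bR)$ norm satisfies $\|r\|^2\le C(\eta^2\mathcal I+\mathcal J)$.

Take Fourier transforms. The resulting linear system for $(\hat u,\hat z)$ has determinant $-c\Delta$, where $\Delta=\omega^2+\lambda m+i\gamma\omega$. Its inverse is therefore bounded in $\omega$, and solving it gives
\[\hat\eps=\frac{c\omega^2+i\omega(\lambda+c\gamma)}{c\Delta}\,\hat\varphi+O(|\hat r|),\qquad\hat\eps+\hat z=\frac{\omega^2+icm\omega}{\Delta}\,\hat\varphi+O(|\hat r|).\]
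Both multipliers have squared modulus at most $C\omega^2/(1+\omega^2)$. So $\|\eps\|^2+\|z\|^2\le C(1+V(L)+\|r\|^2)$. If $\eta_0$ is small enough, \eqref{eq:I} now yields
\begin{equation}\label{eq:Ibound}
\mathcal I\le C(V(L)+\mathcal J),\qquad\|r\|^2\le C(\eta^2V(L)+\mathcal J).
\end{equation}
The first multiplier times the conjugate of the second has real part $\lambda\chi(\omega)/c^2$. By Plancherel's theorem,
\[\Big|\frac{c^2}\lambda\int_0^L\eps(\eps+z)-Q(L)\Big|\le C\Big(1+\|r\|\sqrt{1+V(L)}+\|r\|^2\Big)\le C\eta V(L)+\frac{C\mathcal J}\eta .\]
The lemma follows by integrating \eqref{eq:logp} and \eqref{eq:main} and using \eqref{eq:Ibound}.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:tail}}
For small $\eta>0$, choose $K>0$ such that $|\mu-m|\le\eta$ on $(K,\infty)$. Lemma~\ref{lm:lower} gives
\begin{equation}\label{eq:lower}
p(x)\ge C^{-1}p(K)e^{-(\gamma+c\eta)(x-K)},\qquad x\ge K+1 .
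\end{equation}
As $p$ is integrable, $\gamma\ge0$.

Let $U$ be a Borel set of rates such that $\mu(0)\in U$ or $\mu^{-1}(U)$ has positive measure. Then $g(K)$ charges the configurations with all rates in $U$. In the first case, let $c$ customers arrive at the empty system. In the second, note that after each departure the level of the next arrival has a positive density on $(0,\infty)$, so the customers in service can be replaced one by one by customers with rates in $U$. Taking $U=[a,a+\eta]$ and using $p(x)\ge g(K)e^{-N(x-K)}\bone$, we get $p(x)\ge C^{-1}e^{-c(a+\eta)x}$ for $x\ge K$. Together with \eqref{eq:lower} and \eqref{eq:upper}, this gives the exponential rate when $\gamma>0$. When $\gamma=0$, the upper bound holds because $p$ is bounded, being integrable with $|p'|\le Cp$.

(i) Choose $\delta>0$ with $\gamma/c+\delta<a$. Give one server the weight $\gamma/c+\delta$ and the others the weight $\gamma/c$, so that $\theta=\gamma+\delta$. The function $\theta\mapsto\theta m/(\lambda+\theta)$ is increasing and equals $\gamma/c$ at $\theta=\gamma$. So the other servers are open for $\nu=m-\eta$ if $\eta$ is small. Above $K$, a configuration that is not $\eta$-regular contains one of the $c$ customers who were present at the last upcrossing of $K$. Apply Lemma~\ref{lm:upper} with the larger weight at the server of each of these customers in turn. It shows that such configurations have $g(x)$-mass at most $Cp(K)e^{-(\gamma+\delta)(x-K)}$. By Lemma~\ref{lm:lower}, their $f(x)$-mass is no larger. If $c\eta<\delta/2$, then \eqref{eq:lower} gives
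\begin{equation}\label{eq:iota}
\iota(x)\le Ce^{-\delta(x-K)/2},\qquad x\ge K+1 .
\end{equation}
By Lemma~\ref{lm:key}, for every small $\eta$ there is therefore a $C_\eta$ such that
\begin{equation}\label{eq:two}
\Big|\log\frac{p(x)}{p(0)}+\Gamma(x)-Q(x)\Big|\le C\eta\,Q(x)+C_\eta,\qquad x\ge0,
\end{equation}
with $C$ independent of $\eta$. This settles the case $V(\infty)=\infty$.

If $V(\infty)<\infty$, then $\mathcal E$ is integrable on $(0,\infty)$ by \eqref{eq:Ibound}. By \eqref{eq:logp} and \eqref{eq:main}, the function $\log p+\Gamma-H(\tau,z,v,w,\tilde v,\tilde w)$ has an integrable derivative for some smooth $H$. Since \eqref{eq:iota} holds for every small $\eta$, the arguments of $H$ converge to $(m,0,\dots,0)$. So $\log p+\Gamma$ has a finite limit.

(ii) Let $\Lambda(y,r;x)$ be the mean number of upcrossings of $x>K$ before level $K$ is reached, starting in a descent at $y>K$ with configuration $r$. Give the $c-1$ occupied servers the weight $a-\delta$ and the free server the weight $a+c\delta$, so that $\theta=ca+\delta$. The inequality $\gamma>ca$ is equivalent to $a<cam/(\lambda+ca)$. So the free server is open for $\nu=m-\eta$ if $\delta$ and $\eta$ are small. Lemma~\ref{lm:upper} gives $\Lambda\le Ce^{-\theta(x-y)}$. For $y>x$, the strong Markov property at the first passage to $x$ improves this to $\Lambda\le C$.

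Put $\bar g(y)=g(K)e^{-(N-ca)(y-K)}$. Conditioning on the level $x-t$ at which an ascent through $K$ ends, we get
\[e^{ca(x-K)}p(x)=\bar g(x)\bone+\int_{-\infty}^{x-K}e^{cat}\,\bar g(x-t)\,D\,\Lambda(x-t,\cdot\,;x)\,dt .\]
The integrand is at most $C\min\{e^{cat},e^{-\delta t}\}$. Write $a^i$ for $i$ copies of $a$. As $y\to\infty$, $\bar g(y)$ converges in total variation to the restriction of $g(K)$ to the point $a^c$. For fixed $t$, $\Lambda(x-t,a^{c-1};x)$ also converges as $x\to\infty$. Indeed, the joint law of the lengths of the first $n$ ascents and descents converges in total variation to that for $\mu\equiv m$, and later ascents contribute at most $C\rho^ne^{-\theta t}$ by Lemma~\ref{lm:upper}. By dominated convergence, $e^{cax}p(x)$ tends to a positive finite multiple of $g(K,\{a^c\})$. Under the stated condition this mass is positive, by the observation above with $U=\{a\}$. Otherwise, almost surely no customer has rate $a$.

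(iii) For $x\ge K>k_{n-1}$ we have $g(x)=g(K)e^{R(x-K)}$ with a constant matrix $R$. Its off-diagonal entries are nonnegative, and each positive one leads to a configuration with fewer rates other than $m$. Let $I$ index the rates of $s$ other than $m$, let $i=\#I$, and let $\alpha\ge ia$ be their sum. If $i=c$, then $R(s,s)=-\alpha$. If $i<c$, then \eqref{eq:psi} gives $\sum_{J\supseteq I}\psi_J=m/(m+\xi_I)$, and hence
\[R(s,s)=-|s|+\frac{\lambda m}{m+\xi_I}=\lambda-(c-i)(m+\xi_I).\]
The left-hand side of \eqref{eq:xi} is convex, vanishes at zero, and equals $i\gamma/c=ia$ at $\xi=im/(c-i)$. So $\xi_I\ge im/(c-i)$, with equality if and only if $\alpha=ia$. In all cases, $R(s,s)\le-\gamma$, with equality if and only if all rates of $s$ are $a$ or $m$.

Since $R$ is triangular, each entry of $e^{Rx}$ is a finite sum over chains of distinct configurations. A chain contributes the product of its off-diagonal entries times the convolution of the functions $e^{R(s,s)x}$ along it. A chain has at most $c+1$ members. The only chain with $c+1$ diagonal entries equal to $-\gamma$ is $a^c,a^{c-1}m,\dots,m^c$. It contributes a positive multiple of $x^ce^{-\gamma x}$, and every other chain contributes $O(x^{c-1}e^{-\gamma x})$. As $g(K,\{a^c\})>0$, the claim follows.
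\end{proofof}

\begin{proofof}{Theorem~\ref{th:stab}}
Part (i) follows from \eqref{eq:upper} and Lemma~\ref{lm:lower}. In part (ii), a stable queue satisfies \eqref{eq:two}, so $e^{-\Gamma+tQ}\le C_tp$ is integrable for every $t<1$.

Conversely, let $\int e^{-\Gamma+tQ}<\infty$ for some $t>1$. For an arrival rate $\lambda'<\lambda$ the queue is stable by (i); we mark its quantities with the index $\lambda'$. In the derivation of \eqref{eq:two} take $\delta=a/2$. As $\lambda'\uparrow\lambda$, the number $\rho$ of Lemma~\ref{lm:upper} may be computed over the servers of smaller weight alone, because we count crossings only while the marked customer is present, and it stays bounded away from one. The constants of Lemmas~\ref{lm:key} and~\ref{lm:lower} stay bounded too. So \eqref{eq:two} holds with the same constants for all $\lambda'$ close to $\lambda$. Moreover $p_{\lambda'}(0)\le1/\delta_0$, $\Gamma_{\lambda'}\ge\Gamma$, and $\chi_{\lambda'}/\chi\to1$ uniformly. Choosing $\eta$ small, we obtain $p_{\lambda'}\le Ce^{-\Gamma+tQ}$ for all $\lambda'$ close to $\lambda$. Thus $T_{\lambda'}$ stays bounded. On a bounded time interval the law of the process is continuous in the arrival rate, in total variation. Fatou's lemma, applied to the tail of the cycle length, gives $T\le\liminf T_{\lambda'}<\infty$.

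Part (iii) follows from (i) if $cm\ne\lambda$. If $cm=\lambda$ it follows from (ii), because $Q$ is bounded.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:ratchet}}
For $c=1$ we have $z=0$, so \eqref{eq:first} gives $\lambda\eps\ge\tau'$. By \eqref{eq:logp}, a stable queue then has $p(x)\ge p(0)e^{-(b-a)/\lambda}e^{-\Gamma(x)}$, which proves the first claim. Now let $c\ge2$.

\emph{Step 1: an overloaded stretch.} Put $m=\lambda(c-1)/(2c^2)$. Then $\gamma<0$ and $\lambda+c\gamma<0$, so $\chi(\omega_0)<0$ for some $\omega_0>0$. Let $L_0=2\pi/\omega_0$. Choose an $L_0$-periodic function $h$ with finitely many steps per period, mean zero and $|h|\le1$, that is close to $\sin\omega_0x$ in $L^2(0,L_0)$. Since $\chi$ is bounded, we can arrange that its Fourier coefficients satisfy $\sum_j\chi(j\omega_0)|h_j|^2=-q_0<0$. Take the rate function $m+\eta h$, and let $L\to\infty$ through multiples of $L_0$. As $\chi$ is a constant plus the Fourier transform of an integrable function, we have $Q(L)=-q_0\eta^2L+o(L)$. Also $V(L)\le8\eta^2L$ and $\Gamma(L)=-|\gamma|L$.

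Modify this system by ending every ascent that reaches $L$, with the removal of a randomly chosen customer. Cycles are then finite, \eqref{eq:bal} holds on $[0,L]$ with the same proof, and all configurations are $\eta$-regular. Let $n_L$ be the mean number of visits to $L$ in a cycle. Lemma~\ref{lm:key}, used with the bounds $m/2$ and $2m$ on the rates, gives
\[\log n_L\le|\gamma|L-q_0\eta^2L+C\eta^3L+o(L).\]
Fix a small $\eta<m/2$ and then $d\in(0,|\gamma|/2)$ such that $n_L\le e^{(|\gamma|-2d)L}$ for all large $L$. From now on, constants do not depend on $L$.

Since $c(m+\eta)<\lambda$, the levels at successive arrivals dominate a random walk with positive drift until $L$ is reached. So a cycle reaches $L$ with probability at least $C^{-1}$. Decompose this event according to the last visit to $L$. It follows that, for some configuration $r_L$ made of values of $m+\eta h$, a descent from $(L,r_L)$ reaches zero without returning to $L$ with probability at least
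\begin{equation}\label{eq:down}
(Cn_L)^{-1}\ge C^{-1}e^{-(|\gamma|-2d)L}.
\end{equation}

\emph{Step 2: the rate function.} Let $m_1=\lambda/c+m/2$ and $\gamma_1=cm_1-\lambda$, so that $0<\gamma_1<c(m-\eta)$. Put $L_1=(|\gamma|-d)L/\gamma_1$. Let $\mu$ have period $L+L_0+L_1$, with $\mu=m+\eta h$ on $[0,L+L_0)$ and $\mu=m_1$ on the rest of the period. Over one period, $\Gamma$ changes by $\gamma_1L_1-|\gamma|(L+L_0)<0$. So the mean of $\mu$ is smaller than $\lambda/c$.

Put $x_j=j(L+L_0+L_1)$ and $y_j=x_j+L+L_0$. Consider first the queue in which $\mu$ is replaced by $m_1$ on $[x_n,\infty)$. It is stable by Theorem~\ref{th:stab}(i). Let $j<n$.

After a downcrossing of $y_j$, the following has probability at least $C^{-1}$: within the levels $(y_j-L_0,y_j)$ the customers are replaced one by one so as to form $r_L$, and the process then descends to $y_j-L_0$. The bound is uniform, because there are only finitely many configurations. By \eqref{eq:down},
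\[p(x_j)\ge C^{-1}e^{-(|\gamma|-2d)L}\,p(y_j).\]

Next fix $\theta\in(0,\gamma_1)$ with $\theta(|\gamma|-d)/\gamma_1>|\gamma|-2d$. Between $y_j$ and $x_{j+1}$ the process behaves as if the rate function were $m_1$ on all of $(y_j,\infty)$. By Lemma~\ref{lm:upper} with equal weights, an excursion above $y_j$ reaches $x_{j+1}$ with probability at most $Ce^{-\theta L_1}$. The same lemma gives a constant $d_1$ such that a descent from $x_{j+1}-d_1$ reaches $y_j$ before $x_{j+1}$ with probability at least $\frac12$. So each downcrossing of $x_{j+1}$ is the last one of the excursion with probability at least $\frac12e^{-\lambda d_1}$. Hence
\[p(x_{j+1})\le Ce^{-\theta L_1}p(y_j).\]

By the choice of $\theta$, the last two displays give $p(x_{j+1})\le p(x_j)/2$ for all $j<n$, once $L$ is large. Fix such an $L$. Using $p'\le\lambda p$ within the periods and \eqref{eq:upper} beyond $x_n$, we see that the mean cycle length is bounded uniformly in $n$. These queues can be coupled with the queue for $\mu$ so that they agree with it until level $x_n$ is reached. By Fatou's lemma, the queue for $\mu$ is stable.
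\end{proofof}

\end{document}
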